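\documentclass[runningheads,envcountsect,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\GG}{\mathbf{G}}
\newcommand{\GAut}{\mathsf{GAut}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spl}{\operatorname{split}}
\newcommand{\step}[3]{#1{\to}#2{:}#3}
\newcommand{\snd}[3]{#1{\triangleright}#2!#3}
\newcommand{\rcv}[3]{#1{\triangleleft}#2?#3}
\newcommand{\head}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}
\title{A Short Proof of Complete Multiparty Session Type Projection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Multiparty session types describe a protocol by a global type, from which a
projection derives one state machine per role. Li, Stutz, Wies and Zufferey
characterized the implementable global types by conditions on a subset
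construction. We give a short, self-contained proof of this characterization.
The hard part is to find a global run that accounts for a given asynchronous
execution. The known proof maintains such a run as the execution grows, and
rebuilds it by a nested induction after each send. We obtain the run by one
extremal choice. The original statement needs two corrections, concerning mixed
choice and infinite words, both of which appear in later work. We prove the
corrected statement, and with the same lemmas an exact characterization for the
original semantics.
\end{abstract}

\section{Introduction}\label{sec:intro}

Finite state machines that exchange messages over FIFO channels are a standard
model of communication protocols, and deadlock freedom is undecidable for
them~\cite{BZ83}. Multiparty session types~\cite{HYC08} therefore start from a
\emph{global type}, which lists the intended exchanges of all roles, and derive
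the machines from it. A global type is \emph{implementable} if some
deadlock-free system of machines has exactly its behaviors.

Li, Stutz, Wies and Zufferey~\cite{LSWZ23} derive the machine $\C(\GG,p)$ of a
role $p$ by erasing the other roles from the global type $\GG$ and
determinizing. Their main theorem says that the resulting system $\C(\GG)$
implements $\GG$ if two conditions, Send Validity and Receive Validity, hold
(soundness), and that the conditions hold for every implementable $\GG$
(completeness).

The soundness half is false as printed, for two reasons that we illustrate in
\S\ref{sec:overview}. First, the absence of mixed choice does not follow from
Send Validity. It is a separate condition in the authors' later
work~\cite{LSWZ25}. Second, the semantics of~\cite{LSWZ23} requires a single
global run to account for an entire infinite execution. Li and
Wies~\cite{LW25} found and repaired this flaw. We call the original version the
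\emph{single-run semantics} and the repaired one the \emph{prefix semantics},
and we treat both.

\begin{theorem}\label{thm:main}
Let $\GG$ be a global type with sender-driven choice.
\begin{enumerate}
\item[(a)] Under the prefix semantics, the following are equivalent: $\GG$ is
implementable; $\C(\GG)$ implements $\GG$; every $\C(\GG,p)$ satisfies Send
Validity, Receive Validity and No Mixed Choice.
\item[(b)] Under the single-run semantics, the same holds with No Starvation as
a fourth condition.
\end{enumerate}
\end{theorem}

Part (b) contains the completeness theorem of~\cite{LSWZ23}. Since the added
conditions are necessary, it also gives the conclusion of the soundness theorem
of~\cite{LSWZ23} for every global type for which that conclusion is true.

\head{Contributions.}
The main contribution is the soundness proof in \S\ref{sec:sound}. Its core
consists of three lemmas of one or two paragraphs each. It maintains no sets of
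runs, repairs no runs iteratively, and does not use K\"onig's lemma. The same
lemmas yield part (b), which we have not seen stated elsewhere. The completeness
proof follows the known plan and allows nondeterministic implementations. We
use no result about session types without proving it.

\section{Motivation and Overview}\label{sec:overview}

\head{Why the statement needs correcting.}
Write $\step pqm$ for an exchange in which $p$ sends $m$ to $q$, and $\snd pqm$
for the send alone. Informally, Send Validity says that if a role can send a
message in one global state, then the protocol can lead to that send from every
global state that looks the same to the role. Receive Validity concerns only
local states that can receive from two senders. It is vacuous in the next two
examples.

\begin{example}[Mixed choice]
Let $\GG=\step pqm.\,0+\step prm.\,\step qrm.\,0$. The initial state of
$\C(\GG,q)$ is $\{\GG,\ \step qrm.\,0\}$. Both members lead to $\snd qrm$
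without any other event of $q$, and Send Validity holds.\footnote{Exchanges
between other roles must be allowed before the send. Otherwise Send Validity
would reject the implementable type $\step pqm.\,\step rqm.\,0$.}
Yet $\C(\GG)$ deadlocks after $\snd pqm\cdot\snd qrm$.
\end{example}

\begin{example}[Infinite words]
Let $\GG=\mu t.\,(\step pqa.\,t+\step pqb.\,\step rqm.\,0)$. Send Validity
holds and there is no mixed choice. The system $\C(\GG)$ has the execution
$\snd rqm\cdot(\snd pqa)^\omega$. Each finite prefix agrees with a global run
that leaves the loop late enough. But $r$ does nothing in the only infinite
global run, so the single-run semantics excludes this execution.
\end{example}

\head{The extremal approach.}
Soundness rests on finding, for each execution $w$ of $\C(\GG)$, a global run
that contains everything the roles have done in $w$. Induction on $w$ is
awkward because a late send can decide an early choice. Take
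\[
\GG=\step pqa.\,H+\step pqb.\,H,\qquad H=\step rqa.\,0+\step rqb.\,0,
\]
and $w=\snd rqb\cdot\snd pqb$. The run $(\step pqa)(\step rqb)$ accounts for the
first event. The second event invalidates the first exchange of that run, so
everything after it has to be constructed again.

We instead fix all of $w$ and walk through $\GG$. Whenever the role that chooses
the next exchange has events of $w$ left, it must perform the next of them.
Among all such walks we take one with the most exchanges dictated in this way,
and we consider the first event of $w$ that it misses. If this event is a
receive, Receive Validity fails. If it is a send, Send Validity gives a walk
with one more dictated exchange.

\head{Overview.}
\S\ref{sec:prelim} fixes the model. \S\ref{sec:synth} and \S\ref{sec:check}
recall the construction and the conditions. The two halves of
Theorem~\ref{thm:main} are proved in \S\ref{sec:sound} and
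\S\ref{sec:complete}, and \S\ref{sec:complexity} derives the complexity bound.
\S\ref{sec:discussion} and \S\ref{sec:related} compare the proof with earlier
ones. Routine verifications are in the appendix.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Words and Events.}
We write $u\le v$ if $u$ is a prefix of $v$, and $u<v$ if it is a proper prefix.
Fix finite sets of roles and messages. For roles $p\ne q$, the \emph{step}
$\step pqm$ consists of two \emph{events} on the channel $(p,q)$: the send
$\snd pqm$, which belongs to $p$, and the receive $\rcv qpm$, which belongs to
$q$. The map $\spl$ replaces each step of a word by its send followed by its
receive. For a word $w$ of events, $w|_p$ is the subsequence of events of $p$.
For a word $\alpha$ of steps, $\alpha|_p$ means $\spl(\alpha)|_p$. A word of
events is \emph{FIFO} if, in every prefix and on every channel, the sequence of
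messages received is a prefix of the sequence of messages sent.

\paragraph{Global Types -- Syntax.}
Global types are the closed terms of the grammar
\[
G ::= 0 \;\mid\; \textstyle\sum_{i\in I}\step{p}{q_i}{m_i}.\,G_i
\;\mid\; \mu t.\,G \;\mid\; t .
\]
The set $I$ is finite and non-empty, and the steps of a choice are distinct.
Each variable has one binder, and a step occurs between the binder and each use.

\paragraph{Global Types -- Semantics.}
The automaton $\GAut(\GG)$ has the subterms of $\GG$ and $0$ as states, with
$\GG$ initial and $0$ final. A choice moves to $G_i$ on $\step p{q_i}{m_i}$.
There are $\eps$-transitions from $\mu t.\,G$ to $G$ and from $t$ to its binder.
A \emph{path} is a finite trace of $\GAut(\GG)$, and it is \emph{complete} if it
leads to $0$. The states reached on a path form one chain of $\eps$-transitions
that ends in $0$ or in a choice. They thus have the same continuations, and:
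\begin{itemize}
\item[(G)] A path can be extended by a step iff it is not complete. All steps
that extend it have the same sender.
\end{itemize}

Let $\sim$ be the equivalence on finite words of events generated by swapping
two adjacent events of different roles. If the two are a send and a receive on
the same channel, the swap requires that the word before them has more sends
than receives on that channel. Write $u\preceq v$ if $uu'\sim v$ for some $u'$.
The \emph{prefix semantics} $\Lang(\GG)$ consists of
\begin{itemize}
\item the finite words $w$ with $w\sim\spl(\alpha)$ for a complete path
$\alpha$, and
\item the infinite words $w$ such that each finite $u\le w$ satisfies
$u\preceq\spl(\alpha_u)$ for some path $\alpha_u$.
\end{itemize}
The \emph{single-run semantics} $\Lang_1(\GG)\subseteq\Lang(\GG)$ further
requires, for infinite $w$, that all $\alpha_u$ be prefixes of one infinite
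trace of $\GAut(\GG)$.

\paragraph{Communicating State Machines.}
A CSM $\mathcal A$ has, for each role $p$, a finite and possibly
nondeterministic machine $A_p$ over the events of $p$. A configuration consists
of the local states and one queue per channel, initially empty. A send appends
its message to the queue, and a receive removes its message from the head. So:
\begin{itemize}
\item[(C)] A finite or infinite word $w$ is a trace of $\mathcal A$ iff $w$ is
FIFO and each $w|_p$ is a trace of $A_p$.
\end{itemize}
A configuration is \emph{final} if all local states are final and all queues
are empty. It is \emph{stuck} if it has no outgoing transition. The CSM is
\emph{deadlock-free} if every reachable stuck configuration is final. Its
language $\Lang(\mathcal A)$ consists of its infinite traces and the finite
traces that can end in a final configuration.

\begin{definition}[Implementability]
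A CSM \emph{implements} $\GG$ if it is deadlock-free and its language is
$\Lang(\GG)$, or $\Lang_1(\GG)$ under the single-run semantics. The type $\GG$
is \emph{implementable} if some CSM implements it.
\end{definition}

\paragraph{Covering and Dependence.}
A path $\alpha$ \emph{covers} a finite word $u$ of events if
$u|_p\le\alpha|_p$ for all $p$. We then identify the $k$-th event of $p$ in $u$
with the $k$-th event of $p$ in $\spl(\alpha)$. Among the occurrences of events
in a word $\spl(\alpha)$, each \emph{depends} on the earlier events of its role,
and the receive of a step depends on the send of that step. We close this
relation under transitivity. The following standard facts are proved in
Appendix~\ref{app:prelim}.

\begin{lemma}\label{lem:fifo}
Let $\alpha$ be a path and $u$ a finite word of events.
\begin{enumerate}
\item[(a)] The relation $\sim$ preserves projections and the FIFO property.
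Moreover, $u\preceq\spl(\alpha)$ iff $u$ is FIFO and $\alpha$ covers $u$.
\item[(b)] If $u$ is FIFO and covered by $\alpha$, then events of $u$ depend
only on events of $u$.
\item[(c)] Erasing from $\spl(\alpha)$ one event and all events that depend on
it leaves a FIFO word covered by $\alpha$.
\end{enumerate}
\end{lemma}

\section{Synthesizing Implementations}\label{sec:synth}

\begin{definition}[Subset construction~\cite{LSWZ23}]
The \emph{erased automaton} of $p$ is $\GAut(\GG)$ with each label $\ell$
replaced by $\ell|_p$. Its determinization, restricted to the reachable
non-empty subsets, is $\C(\GG,p)$. These machines form the CSM $\C(\GG)$.
\end{definition}

The state of $\C(\GG,p)$ after a word $v$ is the set of subterms reached on the
paths $\alpha$ with $\alpha|_p=v$. The finite traces of $\C(\GG,p)$ are
therefore the projections of paths, and those that reach a final state are the
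projections of complete paths. By (C),
\begin{equation}\label{eq:easy}
\text{every FIFO word covered by a path is a trace of }\C(\GG).
\end{equation}
Both halves of Theorem~\ref{thm:main} pass through the converse
of~\eqref{eq:easy}.

\section{Checking Implementability}\label{sec:check}

Receive Validity refers to the \emph{available messages}
$M^p(G)=M^{\{p\},\emptyset}(G)$ of a subterm $G$~\cite{MMSZ21,LSWZ23}. These are
the sends that can come first on their channel while $p$ waits. For a set $B$
of blocked roles and a set $T$ of unfolded variables, let
$M^{B,T}(0)=\emptyset$ and $M^{B,T}(\mu t.\,G)=M^{B,T\cup\{t\}}(G)$. For $t$
bound by $\mu t.\,G$, let $M^{B,T}(t)$ be $\emptyset$ if $t\in T$ and
$M^{B,T\cup\{t\}}(G)$ otherwise. For $G=\sum_i\step r{q_i}{m_i}.\,G_i$,
let\footnote{The formula in~\cite{LSWZ23} places the quantifier over $m$ on the
outer union. We follow the meaning given in the accompanying text.}
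\[
M^{B,T}(G)=
\begin{cases}
\bigcup_i\Bigl(\{\snd r{q_i}{m_i}\}\cup
  \bigl(M^{B,T}(G_i)\setminus\{\snd r{q_i}m : \text{all } m\}\bigr)\Bigr)
  & \text{if } r\notin B,\\[1mm]
\bigcup_i M^{B\cup\{q_i\},T}(G_i) & \text{if } r\in B.
\end{cases}
\]

\begin{definition}[Conditions]\label{def:conditions}
Each of the following is required of all states $s$ of $\C(\GG,p)$.
\begin{description}
\item[Send Validity.] If a send $x$ leaves $s$, then from every $G\in s$ the
erased automaton has a run with trace $x$.
\item[No Mixed Choice.] A send and a receive do not both leave $s$.
\item[Receive Validity.] If $\rcv pqm$ leads from $s$ to $s'$, and
$\rcv p{q'}{m'}$ with $q'\ne q$ also leaves $s$, then
$\snd{q'}p{m'}\notin M^p(G)$ for all $G\in s'$.
\item[No Starvation.] If a send leaves $s$, then no $G\in s$ lies on a cycle of
$\eps$-transitions of the erased automaton.
\end{description}
\end{definition}

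We use the conditions only in the following form. Say that an event $x$ of $p$
is \emph{offered after} a path $\alpha$ if $\alpha|_p\cdot x$ is a trace of
$\C(\GG,p)$.

\begin{lemma}\label{lem:pathform}
The four conditions on $\C(\GG,p)$ are equivalent, in order, to the following
statements about all paths $\alpha$.
\begin{itemize}
\item[\textup{(S)}] If a send $x$ of $p$ is offered after $\alpha$, then there
is a path $\alpha\beta$ with $\beta|_p=x$.
\item[\textup{(N)}] A send and a receive of $p$ are not both offered after
$\alpha$.
\item[\textup{(R)}] Let $\alpha\ell\beta\ell'$ be a path with $\ell=\step qpm$,
$\ell'=\step{q'}p{m'}$ and $q'\ne q$, where $\beta$ has no step from $q'$ to
$p$. If $\rcv p{q'}{m'}$ is offered after $\alpha$, then the send of $\ell'$
depends on the receive of $\ell$.
\item[\textup{(F)}] If a send of $p$ is offered after $\alpha$, then
$\gamma|_p\ne\eps$ for every infinite trace $\alpha\gamma$ of $\GAut(\GG)$.
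\end{itemize}
\end{lemma}
The proof unfolds the definitions and is in Appendix~\ref{app:check}.

\section{Soundness}\label{sec:sound}

\begin{theorem}[Soundness]\label{thm:sound}
If \textup{(S)}, \textup{(N)} and \textup{(R)} hold for all roles, then
$\C(\GG)$ implements $\GG$ under the prefix semantics. If \textup{(F)} holds as
well, it also does so under the single-run semantics.
\end{theorem}

Assume (S), (N) and (R) throughout this section, and fix a finite or infinite
trace $w$ of $\C(\GG)$. Note that an event $x$ of $p$ is offered after $\alpha$
whenever $\alpha|_p\cdot x\le w|_p$.

\begin{definition}[Obedient path]
Consider a prefix $\alpha\ell$ of a path, where the step $\ell$ has sender $r$.
This step is \emph{dictated} if $\alpha|_r<w|_r$. The path is \emph{obedient} if
$(\alpha\ell)|_r\le w|_r$ at each of its dictated steps.
\end{definition}

Obedience places no requirement on receivers. This makes it easy to maintain.

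\begin{lemma}\label{lem:obey}
If $\alpha$ is obedient and $\alpha\ell$ is a path whose last step is dictated,
then there is an obedient path $\alpha\ell'$ whose last step is dictated.
\end{lemma}
\begin{proof}
Let $r$ be the sender of $\ell$, and let $x$ be the event with
$\alpha|_r\cdot x\le w|_r$. Both $x$ and the send of $\ell$ are offered after
$\alpha$, so $x$ is a send by (N). By (S), there is a path $\alpha\beta$ with
$\beta|_r=x$. The first step $\ell'$ of $\beta$ has sender $r$ by (G), so its
send is $x$. \qed
\end{proof}

The next lemma says that an obedient path can miss an event of $w$ only by
stopping too early.

\begin{lemma}\label{lem:miss}
Let $ux\le w$, where $x$ is an event of $p$. If an obedient path $\alpha$ covers
$u$ but not $ux$, then $x$ is a send and $\alpha|_p=u|_p$.
\end{lemma}
\begin{proof}
If $\alpha|_p\ne u|_p$, let $z$ be the event that follows $u|_p$ in
$\alpha|_p$, and write $\alpha=\alpha_1\ell\alpha_2$, where $\ell$ is the step
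of $z$. Then $\alpha_1|_p=u|_p$ and $z\ne x$. Both $x$ and $z$ are offered after
$\alpha_1$, so by (N) they are two sends or two receives. If they were sends,
$\ell$ would be dictated, and obedience would give $z=x$. This proves the lemma
when $x$ is a send.

It remains to rule out that $x=\rcv p{q'}{m'}$ is a receive, say the $k$-th on
its channel in $w$. As $w$ is FIFO, $u$ contains the $k$-th send on that
channel, and it carries $m'$. So $\alpha$ has a $k$-th step from $q'$ to $p$,
namely $\ell'=\step{q'}p{m'}$, whose send is in $u$ and whose receive is not.
Hence $\alpha|_p\ne u|_p$, and the first paragraph provides a receive $z$ and
its step $\ell=\step qpm$. Since $\alpha_1|_p=u|_p$, the step $\ell'$ is the
first from $q'$ to $p$ after $\alpha_1$. If $q=q'$, then $\ell=\ell'$ and $z=x$,
which is false. If $q\ne q'$, then by (R) the send of $\ell'$ depends on $z$.
This contradicts Lemma~\ref{lem:fifo}(b), because that send is in $u$ and $z$ is
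not. \qed
\end{proof}

\begin{lemma}\label{lem:cover}
If $w$ is finite, then some path covers $w$.
\end{lemma}
\begin{proof}
The empty path is obedient. In any path, a role sends in at most as many
dictated steps as it has events in $w$. So there is an obedient path $\alpha$
with the largest number of dictated steps. Suppose that $\alpha$ does not cover
$w$, and let $ux$ be the shortest prefix that it does not cover. By
Lemma~\ref{lem:miss}, $x$ is a send of a role $p$ with $\alpha|_p=u|_p$. By (S),
there is a path $\alpha\beta$ with $\beta|_p=x$. The step of $\beta$ that
contains $x$ is dictated. Let $\beta_0$ be the part of $\beta$ before its first
dictated step. Then $\alpha\beta_0$ is obedient, and Lemma~\ref{lem:obey}
extends it to an obedient path with more dictated steps than $\alpha$, a
contradiction. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:sound}]
\emph{Finite words and deadlocks.}
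Every finite word of $\Lang(\GG)$ is a trace of $\C(\GG)$, by
Lemma~\ref{lem:fifo}(a) and~\eqref{eq:easy}. Let $w$ be any finite trace, and
let $c$ be the unique configuration that it reaches. It suffices to prove a
cycle of three implications.
\begin{itemize}
\item \emph{If $w\in\Lang(\GG)$, then $c$ is final.} Here $w$ has the
projections of a complete path, so all local states are final and all queues
are empty.
\item \emph{If $c$ is final, then $c$ is stuck.} No receive is enabled, as the
queues are empty. Each $w|_p$ is the projection of some complete path, after
which no send is offered, by (S) and (G).
\item \emph{If $c$ is stuck, then $w\in\Lang(\GG)$.} Let $\alpha$ be any path
that covers $w$; there is one by Lemma~\ref{lem:cover}. By
Lemma~\ref{lem:fifo}(a), $wv\sim\spl(\alpha)$ for some $v$. Then $wv$ is a trace
by~\eqref{eq:easy}, so $v=\eps$. In particular, all paths that cover $w$ have
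the same length. So $\alpha$ has no extension, and it is complete by (G).
\end{itemize}

\emph{Infinite words.}
Since $\C(\GG)$ is deterministic, an infinite word is a trace iff all its finite
prefixes are. By~\eqref{eq:easy} and Lemma~\ref{lem:cover}, this means that each
finite prefix is FIFO and covered by a path. By Lemma~\ref{lem:fifo}(a), that is
membership in $\Lang(\GG)$.

\emph{Single-run semantics.}
Assume (F), and let $w$ be an infinite trace. We must show $w\in\Lang_1(\GG)$.
By (G) and Lemma~\ref{lem:obey}, every obedient path that is not complete has an
obedient extension by one step. So $\GAut(\GG)$ has a complete or infinite trace
$\rho$ whose finite prefixes are all obedient. Suppose that $ux$ is a shortest
prefix of $w$ covered by none of them. By Lemma~\ref{lem:miss}, $x$ is a send of
a role $p$ with $\rho|_p=u|_p$. This contradicts (S) if $\rho$ is complete and
(F) if $\rho$ is infinite. Thus every finite prefix of $w$ is covered by a
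prefix of $\rho$. It follows that $\rho$ is infinite, and $w\in\Lang_1(\GG)$ by
Lemma~\ref{lem:fifo}(a). \qed
\end{proof}

\section{Completeness}\label{sec:complete}

\begin{theorem}[Completeness]\label{thm:complete}
If $\GG$ is implementable under either semantics, then \textup{(S)},
\textup{(N)} and \textup{(R)} hold for all roles. Under the single-run
semantics, so does \textup{(F)}.
\end{theorem}

The proof uses the fact that a path is determined by its sends. Say that a word
$w$ \emph{contains the sends of} a path $\alpha$ if $(\delta\ell)|_r\le w|_r$
whenever $\delta\ell\le\alpha$ and $r$ is the sender of $\ell$.

\begin{lemma}\label{lem:pin}
If a finite word $w$ contains the sends of $\alpha$, then every path $\pi$ that
covers $w$ begins with $\alpha$.
\end{lemma}
\begin{proof}
Suppose that $\delta\le\pi$ and $\delta\ell\le\alpha$, and let $r$ be the sender
of $\ell$. Since $(\delta\ell)|_r\le w|_r\le\pi|_r$, the path $\pi$ continues
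after $\delta$. Its next step has sender $r$ by (G), and hence the same send as
$\ell$. So $\delta\ell\le\pi$, and induction finishes the proof. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:complete}]
Let $\mathcal A$ implement $\GG$. For every path $\alpha$, the word
$\spl(\alpha)$ is a prefix of a word in $\Lang_1(\GG)$ by (G), so $\alpha|_p$ is
a trace of $A_p$. By (C), every finite trace of $\C(\GG)$ is then a trace of
$\mathcal A$. By deadlock freedom, it extends to a word of
$\Lang(\mathcal A)\subseteq\Lang(\GG)$. Lemma~\ref{lem:fifo}(a) now shows that
\emph{every finite trace of $\C(\GG)$ is covered by a path}.

\head{Send Validity.}
Let a send $x$ of $p$ be offered after $\alpha$. Then $\spl(\alpha)\,x$ is a
trace of $\C(\GG)$. By Lemma~\ref{lem:pin}, a path that covers it has the form
$\alpha\beta$, where $\beta|_p$ begins with $x$. Cut $\beta$ after the step of
this event.

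\head{No Mixed Choice and Receive Validity.}
If (N) or (R) fails, there is a path $\alpha\ell$, where $\ell$ has a send $y$
and a receive $z$ of $p$, and some event $x\ne z$ of $p$ is offered after
$\alpha$. We construct a trace $ux$ of $\C(\GG)$ with $\spl(\alpha)\,y\le u$ and
$u|_p=\alpha|_p$.
\begin{itemize}
\item If (N) fails, $x$ is a send. Take $u=\spl(\alpha)\,y$.
\item If (R) fails for $\alpha\ell\beta\ell'$, then $x$ is the receive
$\rcv p{q'}{m'}$. Obtain $u$ from $\spl(\alpha\ell\beta\ell')$ by erasing $z$
and all events that depend on it. This is a trace by Lemma~\ref{lem:fifo}(c)
and~\eqref{eq:easy}. The send of $\ell'$ survives, and it is the first on its
channel after $\alpha$. So $m'$ is at the head of that queue after $u$, and $ux$
is a trace.
\end{itemize}
The word $ux$ contains the sends of $\alpha\ell$. By Lemma~\ref{lem:pin}, a path
that covers it begins with $\alpha\ell$. The event of $p$ after $\alpha|_p$ in
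that path is then both $x$ and $z$, a contradiction.

\head{No Starvation.}
Let $\Lang(\mathcal A)=\Lang_1(\GG)$. Suppose that a send $x$ of $p$ is offered
after $\alpha$, and that $\alpha\gamma$ is an infinite trace with
$\gamma|_p=\eps$. The word $w=\spl(\alpha)\,x\,\spl(\gamma)$ is FIFO. Its
projection $\alpha|_p\cdot x$ is a trace of $A_p$, and its other projections are
those of $\spl(\alpha\gamma)\in\Lang(\mathcal A)$. By (C),
$w\in\Lang(\mathcal A)=\Lang_1(\GG)$. So the prefixes of one infinite trace
$\rho$ cover all finite prefixes of $w$. Lemma~\ref{lem:pin}, applied to each
finite prefix of $\alpha\gamma$, gives $\rho=\alpha\gamma$. But then
$\rho|_p=\alpha|_p<w|_p$, a contradiction. \qed
\end{proof}

Theorems~\ref{thm:sound} and~\ref{thm:complete}, with
Lemma~\ref{lem:pathform}, prove Theorem~\ref{thm:main}.

\section{Complexity}\label{sec:complexity}

The PSPACE bound of~\cite{LSWZ23} follows, in the sharper form due
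to~\cite{LSWZ25}.

\begin{corollary}
Under either semantics, implementability is in co-NP.
\end{corollary}
\begin{proof}
Two subterms lie in a common state of $\C(\GG,p)$ iff the erased automaton
reaches both on the same word. These pairs are computed in polynomial time in
the product of that automaton with itself. A violation of Send Validity, No
Mixed Choice or No Starvation is witnessed by such a pair and checked by graph
reachability. A violation of (R) is witnessed by such a pair, a receive
transition from each member, and a run with trace $\beta\ell'$. By the claim in
Appendix~\ref{app:check}, a run of linear length suffices, and it can be guessed
and checked in polynomial time. \qed
\end{proof}

\section{Discussion}\label{sec:discussion}

\head{Where the proof becomes simpler.}
Lemma~\ref{lem:cover} is the invariant $I(w)\ne\emptyset$ of~\cite{LSWZ23},
where $I(w)$ is the set of maximal runs consistent with every role's view of
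$w$. There it is derived from two stronger statements: a receive leaves $I(w)$
unchanged, and a send preserves a certain prefix of each run in $I(w)$. The
second is proved by an induction whose step repeatedly replaces a suffix of a
candidate run, and each replacement is justified by a further induction.

Obedience avoids this because it constrains only the sender of a step, and by
(G) the sender alone chooses that step. A candidate path need not agree with
the receives of $w$ while it is being constructed. Agreement is checked once,
at the first event that the path misses, where all earlier events of $w$ are
covered by definition.

\head{Scope.}
The arguments in \S\ref{sec:sound} and \S\ref{sec:complete} use only (G) about
the set of paths. With (S), (N), (R) and (F) as the conditions, they apply
equally to protocols and machines with infinitely many states. For directed
choice, where the branches of each choice have the same receiver, (S) implies
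(N). Indeed, if $p$ receives in one step after $\alpha$, then it receives in all
of them, so its next event cannot be a send. For such types, the two conditions
of~\cite{LSWZ23} suffice under the prefix semantics.

\section{Related Work}\label{sec:related}

Multiparty session types originate with Honda et al.~\cite{HYC08}. The model
with sender-driven choice, the relation $\sim$ and the available messages come
from Majumdar et al.~\cite{MMSZ21}, who also prove a version of
Lemma~\ref{lem:fifo}(a). Dependence is Lamport's happened-before
relation~\cite{Lam78}, and Lemma~\ref{lem:fifo}(b,c) expresses the usual
correspondence between executions and consistent cuts. Stutz~\cite{Stu23} proved
that implementability is decidable for global types that can always terminate.

The closest work is~\cite{LSWZ23}. We take from it the construction, the two
validity conditions and the goal of covering every trace by a run. It also
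redirects a run at a choice using Send Validity, as in Lemma~\ref{lem:obey}, and
it distinguishes the same two cases for a receive as Lemma~\ref{lem:miss}.
Lemma~\ref{lem:pin} and the plan of \S\ref{sec:complete} come from its
completeness proof. Erasing the events that wait for a role is the idea behind
the blocked languages of~\cite{MMSZ21}. That any implementation admits the
traces of the projected system is familiar from the work of Alur et
al.~\cite{AEY03} on message sequence charts. What we add is the notion of an
obedient path, the extremal choice among such paths, and No Starvation.

Li et al.~\cite{LSWZ25} extend the characterization to infinite-state protocols.
Their three Coherence Conditions are stated on the protocol itself, and (S),
(N) and (R) are analogous to them. Li and Wies~\cite{LW25} simplify and
mechanize that proof, and later extend it to other network
architectures~\cite{LW26}, which we do not treat. To our knowledge, these proofs
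retain the induction on the trace, with its separate preservation arguments for
sends and receives. Stutz and D'Osualdo~\cite{SD25} handle a larger class of
protocols by a reduction to the projection of~\cite{LSWZ23}. Di Giusto et
al.~\cite{DLU25} give a different characterization, which relates asynchronous
to synchronous realizability.

\appendix
\section{Additional Material for \S\ref{sec:prelim}}\label{app:prelim}

\begin{proof}[of Lemma~\ref{lem:fifo}]
(a) A swap changes no projection. It reorders the events of a channel only if
the channel is non-empty before the pair, and then the receive reads the same
message in either order. So swaps preserve the FIFO property. As $\spl(\alpha)$
is FIFO, the ``only if'' direction follows.

For the converse, use induction on the covered word. Suppose that
$uv\sim\spl(\alpha)$ and that $ux$ is FIFO and covered by $\alpha$, where $x$ is
an event of $p$. Then $v=v_1xv_2$ with $v_1|_p=\eps$. We swap $x$ leftwards
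across $v_1$. If $x$ is a receive, its channel is non-empty after $u$ and stays
so throughout $v_1$, since only $p$ reads from it. If $x$ is a send and meets a
receive on its channel, the channel is non-empty before that receive, since $uv$
is FIFO. So all the swaps are allowed, and $uxv_1v_2\sim\spl(\alpha)$.

(b) The word $u$ contains a prefix of each role's events. If it contains the
$k$-th receive on a channel, it contains the $k$-th send, because it is FIFO. In
$\spl(\alpha)$, these two events form one step.

(c) Each role keeps a prefix of its events. Hence each channel keeps a prefix of
its sends and a prefix of its receives. If the $k$-th receive survives, so does
the $k$-th send, which precedes it and carries the same message. \qed
\end{proof}

\section{Additional Material for \S\ref{sec:check}}\label{app:check}

\begin{proof}[of Lemma~\ref{lem:pathform}]
Let $s$ be the state of $\C(\GG,p)$ after a word $v$. Its members are the
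subterms reached on paths $\alpha$ with $\alpha|_p=v$, and the events that leave
$s$ are those offered after any such $\alpha$. This gives the equivalence for
(N). It also gives it for (S), since every subterm reached on $\alpha$ has
exactly the continuations of $\alpha$. For (F), a run on $\alpha\gamma$ with
$\gamma|_p=\eps$ stays in $s$ after $\alpha$ and repeats a state. Conversely,
every cycle of $\GAut(\GG)$ contains a step, so an erased cycle through a member
of $s$ gives such an infinite trace.

For (R), let $\ell'=\step{q'}p{m'}$. We first describe the available messages.

\smallskip\noindent\emph{Claim.}
We have $\snd{q'}p{m'}\in M^p(G)$ iff some run of $\GAut(\GG)$ from $G$ has a
trace $\beta\ell'$ such that
\begin{enumerate}
\item[(i)] $\beta$ has no step from $q'$ to $p$, and
\item[(ii)] in $\spl(\beta\ell')$, the send of $\ell'$ depends on no event of
$p$.
\end{enumerate}
In that case, the run can be chosen to repeat no state before it takes $\ell'$.

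\smallskip
Deleting a cycle preserves (i) and (ii), which gives the last assertion. The
recursion for $M^p(G)$ follows the runs from $G$. It abandons a run only at a
variable in $T$, when the run is about to revisit the binder. So it follows
every run without repeated states. After a trace $\beta$, the set $B$ consists
of $p$ and the roles with an event that depends on an event of $p$. This holds
by induction on $\beta$, since a step adds its receiver exactly when its sender
is in $B$. Thus a next step $\ell'$ contributes its send iff (ii) holds. In that
case $q'$ has never been in $B$, so the enclosing calls keep this contribution
iff (i) holds. This proves the claim.

Now consider a path $\alpha\ell\beta\ell'$ in which $\ell$ has a receive $z$ of
$p$. Every event of $p$ in $\beta$ depends on $z$, and every chain of
dependencies from $z$ to the send of $\ell'$ passes through such an event. So
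(ii) says that the send of $\ell'$ does not depend on $z$. By the claim, a
violation of (R) is then a violation of Receive Validity, with $G$ a subterm
reached on $\alpha\ell$.

Conversely, let Receive Validity fail at $s$, $s'$ and $G\in s'$. Then $G$ is
reached on a path $\alpha\ell\beta_0$ with $\alpha|_p=v$, $\ell=\step qpm$ and
$\beta_0|_p=\eps$. The claim gives a continuation $\beta_1\ell'$ that satisfies
(i) and (ii). So does $\beta_0\beta_1\ell'$, as $\beta_0$ has no event of $p$.
Hence $\alpha\ell\beta_0\beta_1\ell'$ violates (R). \qed
\end{proof}

\end{document}
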